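\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\numpar}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{A short proof of the completeness of polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Thorup says that a polynomial ring in $n\ge2$ variables over an
uncountable field is complete in the topology defined by its non-zero ideals,
and that so is every localization whose maximal ideals come from maximal ideals
of the polynomial ring. His proof is a reduction to a local theorem of Gruson
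in two variables. We give a short direct proof, for all $n\ge 2$ at once, which
does not assume Gruson's theorem. It rests on the fact that a power series can
be read off from its restriction to one generic hyperplane.
\end{abstract}

\maketitle

\section*{Introduction}

\numpar
Let $k$ be a field, let $R_0:=k[X_1,\dots,X_n]$, and let $K$ be the fraction
field of $R_0$. A conjecture of Gruson, recorded in \cite{T}, predicts that
$\Ext^i_{R_0}(K,R_0)$ is non-zero only in the degree $i=\min\{d+1,n\}$, where
$\aleph_d=\max\{|k|,\aleph_0\}$. In particular, $\Ext^1$ should vanish when $k$
is uncountable and $n\ge2$. This case goes back to Jensen \cite[p.~833]{J}, and
its local analogue in part to Gruson \cite[p.~254]{G}. Both were settled by
Thorup \cite{T}. Nakamura \cite{N} later used Thorup's theorem to describe
minimal pure-injective resolutions of affine rings, extending work of Enochs
over $\mathbb R$ and $\mathbb C$, and to prove the conjecture when
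$\min\{d+1,n\}=2$.

\numpar
The vanishing of $\Ext^1$ is a statement about congruences. Let $R$ be a domain
which is not a field, and put $S:=R\setminus\{0\}$. Then
$\bigcap_{s\in S}sR=0$, so the map $R\to\varprojlim_{s\in S}R/sR$ is injective.
The ring $R$ is called \emph{complete} if this map is also surjective. In other
words, for every family $(f_s)_{s\in S}$ of elements of $R$ such that
\begin{equation}\label{cauchy}
 f_{ss'}-f_s\in sR\qquad\text{for all }s,s'\in S, \tag{2.1}
\end{equation}
there should be an $f\in R$ with $f-f_s\in sR$ for all $s\in S$. For the rings
below, completeness is equivalent to $\Ext^1_R(K,R)=0$; see
\cite[Section~3]{T}. Our purpose is to give a simple proof of Thorup's theorem.

\begin{theorem}[{Thorup \cite[Theorem 4]{T}}]\label{main}
Let $k$ be uncountable, let $n\ge2$, and let $U\subset R_0\setminus\{0\}$ be a
multiplicative set. If all maximal ideals of $R:=U^{-1}R_0$ lie over maximal
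ideals of $R_0$, then $R$ is complete.
\end{theorem}

The theorem covers $R_0$ and its localizations at maximal ideals. The case
$R=k[X_1,X_2]_{(X_1,X_2)}$ is due to Gruson \cite[Proposition 3.2]{G}. Thorup
takes that case as given and derives the general one from it. We use instead
the following criterion, whose proof is a few lines of linear algebra. A power
series $F$ is called \emph{rational} if $bF=a$ for some polynomials $a$ and
$b\ne0$.

\begin{proposition}\label{rational}
Let $L$ be an uncountable field, let $n\ge2$, and let
$F\in L[[X_1,\dots,X_n]]$. If $F(X_1,\dots,X_{n-1},tX_1)$ is rational for every
$t\in L$, then $F$ is rational.
\end{proposition}

The theorem then comes out as follows. A family \eqref{cauchy} has a Taylor
series at each point. The series is rational by the proposition. The rational
functions obtained at two points are equal, because the two points lie on a
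hyperplane. This common function yields $f$.

\numpar
Two ideas are taken from \cite{T}: to work over the algebraic closure of $k$,
and to compare two points along a hypersurface through both (a line is used in
\cite[Note 11(1)]{T}). Proposition~\ref{rational} is a formal relative of the
algebraic Hartogs theorems over uncountable fields, for which see Palais
\cite{P} and Gryszka--Gwo\'zdziewicz \cite[Theorem 3]{GG}. Rationality along
lines through the origin is studied, in characteristic zero, by Walker
\cite{W}. Choosing a parameter transcendental over a countable field of
definition is a classical device. We claim no priority for the proposition. We
know \cite{G} only through \cite{T} and \cite{N}, and Gruson's argument in his
special case may well use a similar criterion.

\section*{Lemmas}

\numpar\label{setup}
We keep the hypotheses of Theorem~\ref{main} and write $X$ for
$X_1,\dots,X_n$. Let $\bar k$ be an algebraic closure of $k$, and put
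\[
 \bar R:=U^{-1}\bar k[X]=\bar k\otimes_kR,\qquad
 Z:=\{\alpha\in\bar k^n\mid u(\alpha)\neq0\text{ for all }u\in U\}.
\]
For $\alpha\in\bar k^n$, let $\cO_\alpha\subset\bar k(X)$ be the local ring of
$\bar k[X]$ at $\alpha$. For $\alpha\in Z$ we have the inclusions
\[
 R\subseteq\bar R\subseteq\cO_\alpha\subseteq\bar k[[X-\alpha]].
\]

The two lemmas below are standard. Besides the Nullstellensatz, we quote two
textbook facts. In an integral extension, a prime ideal is maximal if and only
if its contraction is maximal \cite[5.8]{AM}. In a noetherian local ring with
maximal ideal $\fm$, every ideal $I$ equals $\bigcap_N(I+\fm^N)$ (Krull's
theorem, \cite[10.19]{AM}).

\begin{lemma}\label{points}
\textup{(a)} Every non-zero element of $\bar R$ divides, in $\bar R$, an
element of $S$.

\textup{(b)} The set $Z$ is non-empty, and
$\bar R=\bigcap_{\alpha\in Z}\cO_\alpha$.
\end{lemma}

\begin{proof}
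The domain $\bar R$ is integral over $R$. For (a), take the constant term of an
integral equation of least degree. For (b), note that a maximal ideal
$\mathfrak M$ of $\bar R$ lies over a maximal ideal of $R$, hence over one of
$R_0$. As $\bar k[X]$ is integral over $R_0$, the prime
$\mathfrak M\cap\bar k[X]$ is maximal. So it is the ideal of a point $\alpha$,
with $\alpha\in Z$ and $\bar R_{\mathfrak M}=\cO_\alpha$. Now use that a domain
is the intersection of its localizations at maximal ideals.
\end{proof}

\begin{lemma}\label{regular}
Every rational series $G\in\bar k[[X-\alpha]]$ belongs to $\cO_\alpha$.
\end{lemma}

\begin{proof}
Let $bG=a$ with polynomials $a$ and $b\neq0$, and let $\fm$ be the maximal
ideal of $\cO_\alpha$. Truncating $G$ shows that $a\in b\cO_\alpha+\fm^N$ for
all $N$. By Krull's theorem, $a\in b\cO_\alpha$.
\end{proof}

\section*{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{rational}]
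The coefficients of $F$ lie in a countable subfield $L_0$ of $L$. As $L$ is
uncountable, some $t\in L$ is transcendental over $L_0$. Write $X'$ for
$X_1,\dots,X_{n-1}$, and consider the ring homomorphism
\[
 \sigma\colon L_0[[X]]\to L_0(t)[[X']],\qquad G\mapsto G(X',tX_1).
\]
Each coefficient of $\sigma G$ is a polynomial in $t$ over $L_0$, and distinct
monomials in $X$ become distinct monomials in $t,X'$. Hence $\sigma$ is
injective, and it extends to the fraction fields. Since $\sigma(X_n/X_1)=t$, it
maps $L_0(X)$ onto $L_0(t)(X')$. So it suffices to show that
$\sigma F\in L_0(t)(X')$.

By hypothesis $b\cdot\sigma F=a$ with $a,b\in L[X']$, and we may assume that
some coefficient of $b$ equals $1$. Choose an $L_0(t)$-linear map
$\rho\colon L\to L_0(t)$ with $\rho(1)=1$, and apply it to the coefficients on
both sides. As $\sigma F$ has its coefficients in $L_0(t)$, we get
$\rho(b)\cdot\sigma F=\rho(a)$. Here $\rho(a),\rho(b)\in L_0(t)[X']$ and
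$\rho(b)\ne0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ring $R$ is not a field, since $(0)$ is not maximal in $R_0$. Let
$(f_s)_{s\in S}$ be a family in $R$ satisfying \eqref{cauchy}.

\smallskip
\emph{Step 1. For each $\alpha\in Z$ there is an $F_\alpha\in\bar k(X)$ such
that}
\begin{equation}\label{local}
 F_\alpha-f_s\in s\cO_\alpha\qquad\text{for all }s\in S. \tag{3.1}
\end{equation}
Put $Y_i:=X_i-\alpha_i$ and $A:=\bar k[[Y_1,\dots,Y_n]]$, and let $\fn$ be the
maximal ideal of $A$. By Lemma~\ref{points}(a), there is a $p\in S$ divisible
by $Y_1$; thus $p\in\fn$. By \eqref{cauchy}, the sequence $(f_{p^N})$ converges
in $A$ to a series $F_\alpha$, and $F_\alpha-f_{p^N}\in\fn^N$. For $s\in S$,
comparison with $f_{sp^N}$ gives $f_{p^N}-f_s\in sR+p^NR$. Hence, by Krull's
theorem,
\[
 F_\alpha-f_s\in\bigcap_N\,(sA+\fn^N)=sA .
\]
Given $t\in\bar k$, use Lemma~\ref{points}(a) to choose $s\in S$ divisible by
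$Y_n-tY_1$. Then $F_\alpha$ and $f_s$ have the same image under the
substitution $Y_n\mapsto tY_1$. This image is rational, because $f_s$ is a
quotient of polynomials whose denominator is non-zero at $\alpha$. By
Proposition~\ref{rational}, $F_\alpha$ is rational. So for every $s\in S$ the
series $(F_\alpha-f_s)/s\in A$ is rational, and Lemma~\ref{regular} gives
\eqref{local}.

\smallskip
\emph{Step 2. The function $F_\alpha$ does not depend on $\alpha$.}
Let $\alpha,\beta\in Z$. Since $n\ge2$, some $\ell\in\bar k[X]$ of degree one
vanishes at both points. The discrete valuation ring $V:=\bar k[X]_{(\ell)}$
then contains $\cO_\alpha$ and $\cO_\beta$, so \eqref{local} gives
$F_\alpha-F_\beta\in sV$ for all $s\in S$. By Lemma~\ref{points}(a), we may
take $s$ divisible by any power of $\ell$. Hence $F_\alpha=F_\beta$.

\smallskip
\emph{Step 3. Conclusion.}
Let $F$ be the common value of the $F_\alpha$. By \eqref{local} and
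Lemma~\ref{points}(b), we have $F-f_s\in s\bar R$ for all $s\in S$; in
particular $F\in\bar R$. A $k$-linear map $\bar k\to k$ with $1\mapsto1$
induces an $R$-linear map $\pi\colon\bar R\to R$ which is the identity on $R$.
The element $f:=\pi(F)$ satisfies $f-f_s\in sR$ for all $s\in S$.
\end{proof}

\begin{note}
(1) The uncountability of $k$ is used only to choose $t$ in the proof of
Proposition~\ref{rational}, and the condition on maximal ideals only in
Lemma~\ref{points}(b). The condition $n\geq2$ is used twice: a point lies on a
pencil of hyperplanes, and two points lie on a common hyperplane.

(2) In addition to Gruson's theorem, the proof in \cite{T} needs the
computation of the kernel of a map of completions as an iterated inverse limit
(Lemma~7 there), a cone construction (Lemma~10 and its Sublemma), a descent
lemma for completeness (Lemma~9), and a reduction to two variables through
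primes of height two and a change of ground field (proof of Theorem~13). Here
Step~2 takes the place of the first two, and the map $\pi$ that of the third.
The reduction to two variables is not needed, and Gruson's theorem is obtained
as a special case.
\end{note}

\end{document}
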